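\documentclass[11pt]{amsart}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathbf{S}}
\DeclareMathOperator{\ver}{vert}

\begin{document}

\title[Vertices in a given isotopy class]{Vertices of simple closed curves in a given isotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the least number of vertices in every isotopy class of simple closed curves on every complete Riemannian surface. It is two for two-sided curves and one for one-sided curves, except in the cases covered by the classical theorems of Kneser and M\"obius. Outside those cases, every continuous function which oscillates enough is the geodesic curvature of a curve in the class, and for most classes a change of sign suffices. We also find all curvature functions of one-sided curves, and show that without completeness the four vertex theorem can hold on any noncompact surface.
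\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems force a simple closed curve in a Riemannian surface $M$ to have extra \emph{vertices}, or critical points of its geodesic curvature $k$. By Kneser's theorem \cite{kneser,jackson,maeda}, a contractible simple closed curve in a complete surface of constant curvature has at least four. By the theorem of M\"obius \cite{mobius,sasaki}, on a noncontractible simple closed curve in a round projective plane $k$ vanishes at least three times, so there are at least three vertices. Here \emph{round} means of constant positive curvature. Ghomi \cite[Thm.~1.1]{ghomi} proved that any complete surface, other than a space form with finite fundamental group, contains \emph{some} simple closed curve with at most two vertices. When the curvature of $M$ is not constant, that curve is a small circle. We determine what happens in \emph{every} isotopy class.

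A simple closed curve $\Gamma$ is \emph{two-sided} or \emph{one-sided} according as its tubular neighborhood is an annulus or a M\"obius band. Let $\ver(\Gamma)$ be the least number of vertices of a smooth simple closed curve isotopic to $\Gamma$.

\begin{thm}\label{thm:1}
For any simple closed curve $\Gamma$ in a complete Riemannian surface $M$,
$$
\ver(\Gamma)=
\begin{cases}
4 & \text{if $\Gamma$ is contractible and $M$ has constant curvature,}\\
3 & \text{if $\Gamma$ is noncontractible and $M$ is a round $\RP^2$,}\\
2 & \text{in all other cases where $\Gamma$ is two-sided,}\\
1 & \text{in all other cases where $\Gamma$ is one-sided.}
\end{cases}
$$
\end{thm}

This contains Ghomi's theorem, since a surface in which all simple closed curves are contractible is simply connected. We call $\Gamma$ \emph{exceptional} in the first two cases. In the other cases we can prescribe the curvature function itself. Set $\epsilon=1$ if $\Gamma$ is two-sided and $\epsilon=-1$ otherwise. Call a continuous function $f\colon\R\to\R$ \emph{admissible} if $f(t+1)=\epsilon f(t)$. We say that $f$ is \emph{realized} if there is a $\C^2$ simple closed curve $\gamma\colon\R\to M$ of period $1$, isotopic to $\Gamma$, whose geodesic curvature with respect to a continuous unit normal is $f(t)$. The parameter $t$ need not be arclength.

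\begin{thm}\label{thm:2}
Let $\Gamma$ be a nonexceptional simple closed curve in a complete Riemannian surface $M$. There is a constant $\mu\geq0$ such that every admissible function $f$ with $\min f<-\mu$ and $\max f>\mu$ is realized, by a smooth curve if $f$ is smooth. One may take $\mu=0$ if $\Gamma$ is isotopic to a simple closed geodesic or bounds a M\"obius band. This is always so when $\Gamma$ bounds neither a disk nor a punctured disk, and when $M$ is homeomorphic to $\S^2$ or $\RP^2$.
\end{thm}

Here a \emph{punctured disk} is a closed subset of $M$ homeomorphic to $\S^1\times[0,\infty)$. In particular, on any closed surface other than a round sphere or projective plane, every continuous periodic function which changes sign is the geodesic curvature of a simple closed curve. For one-sided curves we can list all realized functions:

\begin{thm}\label{thm:3}
Let $\Gamma$ be a one-sided simple closed curve in a complete Riemannian surface $M$. If $M$ is not a round $\RP^2$, every admissible function is realized. If $M$ is a round $\RP^2$, an admissible function $f$ is realized if, and only if, $f\equiv0$ or there are $t_0<t_1<t_2<t_0+1$ with $f(t_0)>0$, $f(t_1)<0$, and $f(t_2)>0$.
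\end{thm}

So the conclusion of M\"obius's theorem, in a single one-sided class, characterizes the round projective planes. Finally we find what remains of the link between vertices and topology when completeness is dropped:

\begin{thm}\label{thm:4}
A surface admits a Riemannian metric in which every simple closed curve has at least four vertices if, and only if, it is a sphere or is noncompact. In the noncompact case, given any $n$, the metric may be chosen flat and such that every noncontractible closed curve has at least $n$ vertices.
\end{thm}

The first two theorems are proved together in the next section. The idea of perturbing a closed geodesic by a sine wave comes from \cite{ghomi}, where it is carried out in constant curvature. In variable curvature we show that a suitable perturbation can fail only if all nearby geodesics close up, and then we appeal to Green's theorem \cite{green}. When the class contains no geodesic, we round the corner of a geodesic loop instead. The assertion that $\mu=0$ on spheres needs one more lemma, which is proved in the appendix.

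Prescribing curvature as a function of the parameter goes back to the converse of the four vertex theorem in $\R^2$, due to Gluck \cite{gluck} and Dahlberg \cite{dahlberg}. We borrow Gluck's method of combining step functions with a degree argument; see Tabachnikov \cite{tabachnikov} for other uses of it, and Kazdan and Warner \cite{kw} for a similar device for Gauss curvature. The contractible case of Theorem \ref{thm:1} is due to Kneser and Jackson \cite{kneser,jackson}, and the classes of closed geodesics and horocycles in space forms are treated in \cite{ghomi}. For vertices on the boundary of a compact surface of constant curvature see \cite{ghomi:boundary}.

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:main}

Surfaces are smooth, connected, and without boundary, curves are immersed, and $K$ denotes the Gauss curvature. Isotopy refers to unoriented curves. We will use the following result of Jackson, see also \cite[Lem.~2.1]{ghomi}.

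\begin{lem}[\cite{jackson}]\label{lem:jackson}
If $dK\neq0$ at a point of $M$, then all sufficiently small metric circles about that point have exactly two vertices. \qed
\end{lem}

\subsection{Prescribing the curvature}
Consider the bundle of orthonormal frames $\xi=(T,N)$ of $M$. Let $X$ and $H$ be the vector fields on it which parallel translate a frame in the directions $T$ and $N$, and let $V$ be the field which rotates $T$ towards $N$. The forms $\alpha,\beta,\psi$ dual to $X,H,V$ satisfy
\begin{equation}\label{eq:structure}
d\alpha=\psi\wedge\beta,\qquad d\beta=-\psi\wedge\alpha,\qquad d\psi=-K\,\alpha\wedge\beta.
\end{equation}
The frames of curves with speed $w>0$ and geodesic curvature $k$ are the solutions of
\begin{equation}\label{eq:frenet}
\xi'=w\,(X+kV).
\end{equation}
Put $\xi^\epsilon:=(T,\epsilon N)$. If $w(t+L)=w(t)$, $k(t+L)=\epsilon k(t)$, and $\xi(L)=\xi(0)^\epsilon$, then the curve is closed with period $L$.

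Suppose that a solution with $w\equiv1$ is varied through solutions. Denote the variation by a dot, and write $\dot\xi=pX+uH+qV$. Differentiating $\alpha(\xi')=w$, $\beta(\xi')=0$, $\psi(\xi')=wk$ and using \eqref{eq:structure}, we obtain
\begin{equation}\label{eq:linear}
p'=ku+\dot w,\qquad u'=q-kp,\qquad q'=-Ku+k\dot w+\dot k.
\end{equation}
In particular $u''+Ku=\dot k$ along a geodesic.

\begin{lem}\label{lem:open}
Let $\gamma_0$ be a $\C^1$ and piecewise $\C^2$ simple closed curve with unit speed, length $L$, and geodesic curvature $k_0$. Suppose that either
\begin{enumerate}
\item[(a)] $k_0$ is continuous and not constant, or
\item[(b)] $k_0$ jumps at two points $0<s_1<s_2<L$, and $(s_2-s_1)^2(K+k_0^2)<\pi^2$ between them.
\end{enumerate}
Then every continuous function $k$ with $k(t+L)=\epsilon k(t)$ which is sufficiently close to $k_0$ in $L^1[0,L]$ is the geodesic curvature of a $\C^2$ simple closed curve of period $L$ isotopic to $\gamma_0$. This curve is smooth if $k$ is smooth.
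\end{lem}

\begin{proof}
Let $\xi_0$ be the initial frame of $\gamma_0$, and let $E(w,k)$ be the value at $L$ of the solution of \eqref{eq:frenet} which starts at $\xi_0$. Thus $E(1,k_0)=\xi_0^\epsilon$. We claim that the derivatives of $E(\cdot,k_0)$ at $w=1$, in smooth directions $\dot w$ supported in $(0,L)$, span the tangent space of the frame bundle.

If not, there is a nontrivial solution of
$$
x'=k_0h,\qquad h'=Kv-k_0x,\qquad v'=-h
$$
such that $xp+hu+vq$ vanishes at $L$ for all these variations. It also vanishes at $0$, and by \eqref{eq:linear} its derivative is $(x+k_0v)\dot w$. Hence $x=-k_0v$ wherever $k_0$ is continuous. So $v$ is a nontrivial solution of
$$
v''+(K+k_0^2)\,v=0,
$$
and has only finitely many zeros. Between these zeros $(x/v)'=h(k_0v+x)/v^2=0$, so $k_0$ is constant there. This contradicts (a). In case (b) it gives $v(s_1)=v(s_2)=0$, which contradicts Sturm's comparison theorem. The claim follows.

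Thus there are smooth functions $w_1,w_2,w_3$ supported in $(0,L)$ such that, with $w_z:=1+\sum z_iw_i$, the map $z\mapsto E(w_z,k_0)$ takes each small closed ball $B$ about $0\in\R^3$ diffeomorphically onto a neighborhood of $\xi_0^\epsilon$. By Gronwall's inequality, as $k\to k_0$ in $L^1$, the solution of \eqref{eq:frenet} for $(w_z,k)$ converges to the one for $(w_z,k_0)$, uniformly in $t\in[0,L]$ and $z\in B$. So when $k$ is close to $k_0$, the map $z\mapsto E(w_z,k)$ has nonzero degree over $\xi_0^\epsilon$, and takes this value at some $z\in B$. Extending $w_z$ periodically, we obtain a closed curve with curvature $k$ and the stated regularity. If we first take $B$ small, and then $k$ close to $k_0$, this curve is as $\C^1$-close to $\gamma_0$ as we wish. Hence it is simple and isotopic to $\gamma_0$.
\end{proof}

Let $m$ be a positive integer with $(-1)^m=\epsilon$. We say that a curve $\gamma_0$ as in Lemma \ref{lem:open} has \emph{type $m$} if there are $s_0<\dots<s_m=s_0+L$ such that $(-1)^jk_0$ is nonincreasing on each $(s_j,s_{j+1})$. Below, $\sup k_0$ and $\inf k_0$ are taken over all of $\R$.

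\begin{lem}\label{lem:realize}
Let $\gamma_0$ be a curve of type $m$ isotopic to $\Gamma$, and $f$ be admissible. Suppose there are $t_0<\dots<t_m=t_0+1$ such that $f(t_j)>\sup k_0$ for even $j$ and $f(t_j)<\inf k_0$ for odd $j$. Then $f$ is realized, by a smooth curve if $f$ is smooth.
\end{lem}

\begin{proof}
Approximate $k_0$ in $L^1$, on each $(s_j,s_{j+1})$, by a step function whose successive values are values of $k_0$, strictly decreasing for even $j$ and strictly increasing for odd $j$. By the intermediate value theorem, $f$ takes these values in the same order on $(t_j,t_{j+1})$. So there are $t_0<\tau_1<\dots<\tau_r<t_m$ such that $f(\tau_i)$ is the value on the $i$th step. Choose a smooth increasing diffeomorphism $\phi$ of $\R$, with $\phi(s_0)=t_0$ and $\phi(s+L)=\phi(s)+1$, which maps all but a small part of the $i$th step into a small neighborhood of $\tau_i$. Then $f\circ\phi$ is as close to $k_0$ in $L^1$ as we wish. By Lemma \ref{lem:open} it is the curvature of a simple closed curve $\gamma$ isotopic to $\Gamma$, and $\gamma\circ\phi^{-1}$ realizes $f$.
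\end{proof}

By a \emph{model} we mean a two-sided curve of type $2$ or a one-sided curve of type $1$. Set
$$
\mu(\Gamma):=\inf\big\{\sup|k_0| : \text{$\gamma_0$ is a model isotopic to $\Gamma$}\big\},
$$
which is $\infty$ if there is no such model. By Lemma \ref{lem:realize}, every admissible $f$ with $\min f<-\mu(\Gamma)$ and $\max f>\mu(\Gamma)$ is realized. So for Theorem \ref{thm:2} we must show that $\mu(\Gamma)$ is finite, and that it vanishes in the stated cases.

\subsection{The geodesic case}
The next lemma makes no stability or nondegeneracy assumption. In its statement and proof, $c$ is restricted to be $0$ if $\Gamma$ is one-sided.

\begin{lem}\label{lem:local}
Suppose that $\mu(\Gamma)>0$, and let $\xi_0$ be a frame of a simple closed geodesic $\gamma$ of length $L$ isotopic to $\Gamma$. Then for all $(\xi,c)$ near $(\xi_0,0)$, the curve with initial frame $\xi$ and constant curvature $c$ is a simple closed curve isotopic to $\Gamma$, whose length is a smooth function of $(\xi,c)$.
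\end{lem}

\begin{proof}
Parametrize $\gamma$ by arclength, starting at $\xi_0$. Let $y=(y_1,y_2)$ be a pair of independent solutions of $y''+Ky=0$ along $\gamma$, and put $e(\theta):=(\cos\theta,\sin\theta)$. First we find a smooth increasing diffeomorphism $\theta$ of $\R$ such that $\theta(s+L)-\theta(s)$ equals $2\pi$ if $\epsilon=1$ and $\pi$ if $\epsilon=-1$, and
\begin{equation}\label{eq:det}
\det\int_0^L y(s)\otimes e\big(\theta(s)\big)\,ds\neq0.
\end{equation}
The curve $s\mapsto\int_0^sy$ does not lie in a line. So we may cut $[0,L]$ into three consecutive intervals $I_i$ such that the vectors $Y_i:=\int_{I_i}y$ span $\R^2$. By the Cauchy--Binet formula,
$$
\det\sum_{i}Y_i\otimes e(\theta_i)=\sum_{i<j}\det(Y_i,Y_j)\sin(\theta_j-\theta_i).
$$
The three sines are linearly independent analytic functions. Hence this expression is nonzero for some $0<\theta_1<\theta_2<\theta_3<\pi$. Now any $\theta$ with $\theta(0)=0$ which is close to $\theta_i$ on most of $I_i$ satisfies \eqref{eq:det}.

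Next solve \eqref{eq:frenet} with initial frame $\xi$, constant speed $w$, and
$$
k(s)=c+a\cos\theta(s)+b\sin\theta(s).
$$
Let $G(\xi,c,w,a,b)$ be the frame at time $L$. Then $G(\xi_0,0,1,0,0)=\xi_0^\epsilon$, and at this point the derivative of $G$ with respect to $(w,a,b)$ is invertible. Indeed \eqref{eq:linear} gives
$$
p(L)=L\dot w,\qquad y(L)q(L)-y'(L)u(L)=\int_0^Ly\,(\dot a\cos\theta+\dot b\sin\theta)\,ds,
$$
so by \eqref{eq:det} its kernel is trivial. By the implicit function theorem there are smooth functions $w,a,b$ of $(\xi,c)$, equal to $1,0,0$ at $(\xi_0,0)$, such that $G=\xi^\epsilon$. The corresponding curves are closed and $\C^1$-close to $\gamma$, so they are simple and isotopic to $\Gamma$.

If $(a,b)\neq(0,0)$, such a curve is a model with $|k|\leq|a|+|b|+|c|$. Since $\mu(\Gamma)>0$, it follows that $a$ and $b$ vanish identically near $(\xi_0,0)$. So these curves have constant curvature $c$, and their length is $Lw(\xi,c)$.
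\end{proof}

To make this result global we need to pass to limits.

\begin{lem}\label{lem:limit}
Let $\gamma_j\colon\S^1\to M$ be simple closed curves which do not bound M\"obius bands and converge in $\C^1$ to a closed geodesic $\gamma$. Then $\gamma$ is simple, and is isotopic to $\gamma_j$ for large $j$.
\end{lem}

\begin{proof}
A transverse self-intersection of $\gamma$ would persist in $\gamma_j$. So $\gamma$ covers a simple closed geodesic some number $m$ of times. For large $j$, $\gamma_j$ lies in a tubular neighborhood of that geodesic, and represents $m$ times a generator of its fundamental group. For a simple curve this forces $m=1$, unless the neighborhood is a M\"obius band, $m=2$, and the curve bounds a smaller M\"obius band. The latter is excluded.
\end{proof}

\begin{prop}\label{prop:geodesic}
Let $M$ be complete, and $\Gamma$ be a simple closed geodesic which does not bound a M\"obius band. Then $\mu(\Gamma)=0$, unless $M$ is a round sphere or a round projective plane.
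\end{prop}

\begin{proof}
Suppose that $\mu(\Gamma)>0$, and let $L$ be the length of $\Gamma$. Let $Z$ be the set of unit vectors tangent to simple closed geodesics of length $L$ isotopic to $\Gamma$. Length is constant in a smooth family of closed geodesics, so $Z$ is open by Lemma \ref{lem:local}. It is closed by completeness and Lemma \ref{lem:limit}. Since the unit tangent bundle is connected, all geodesics of $M$ are simple closed curves of length $L$. In particular $M$ is compact.

Fix $o\in M$. Each nontrivial element of $\pi_1(M,o)$ contains a geodesic loop, which must be an iterate of a simple closed geodesic through $o$. Rotating the initial vector shows that these simple closed geodesics all represent the same element, and that this element is its own inverse. So $\pi_1(M)$ has order at most two, and $M$ is a sphere or a projective plane.

By Green's theorem \cite{green}, \cite[Thm.~5.59]{besse}, a projective plane whose geodesics are all simple, closed, and of the same length is round. If $M$ is a sphere, then $\Gamma$ is two-sided and Lemma \ref{lem:local} applies at every frame. By compactness there is $\delta>0$ such that all curves of constant curvature $c\in(-\delta,\delta)$ are simple and closed, with length depending smoothly on $c$ and the initial frame. Then $M$ is round by Lemma A in the appendix.
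\end{proof}

The boundaries of M\"obius bands are handled through their core curves:

\begin{lem}\label{lem:band}
If $\Gamma$ bounds a M\"obius band with core curve $\Gamma_0$, then $\mu(\Gamma)\leq\mu(\Gamma_0)$.
\end{lem}

\begin{proof}
Let $a>\mu(\Gamma_0)$. By Lemma \ref{lem:realize} there is a smooth simple closed curve $\gamma$ of period $1$, isotopic to $\Gamma_0$, with curvature $a\cos\pi t$. For small $r>0$ the parallel curve $\exp_{\gamma(t)}(rN(t))$, of period $2$, bounds a tubular neighborhood of $\gamma$. So it is simple and isotopic to $\Gamma$. As $r\to0$ its curvature converges in $\C^2$ to $a\cos\pi t$, and thus has exactly two critical points in a period. Hence it is a model, and $\mu(\Gamma)\leq a$.
\end{proof}

\subsection{The case without a geodesic}
A corner of a geodesic loop acts as a point mass of curvature, and so it supplies a model:

\begin{lem}\label{lem:corner}
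Let $\gamma$ be a two-sided simple geodesic loop with a corner at its base point $o$. Then $\gamma$ may be turned into a model by changing it in an arbitrarily small neighborhood of $o$.
\end{lem}

\begin{proof}
A geodesic cannot traverse an arc in both directions, for its velocity would vanish halfway between the two passages. So the exterior angle $\omega$ at $o$ lies in $(0,\pi)$. In normal coordinates $z$ about $o$, the loop consists near $o$ of an incoming and an outgoing ray. Magnifying by $1/r$ gives the metrics $g_{ij}(rz)$, which depend smoothly on $r$ and are Euclidean for $r=0$.

In the magnified metric consider the arc of curvature $1$ and length $\tau$ which leaves the incoming ray tangentially at distance $d$ from $o$, and turns towards the outgoing ray. We want it to end on the outgoing ray, in the direction of that ray. For $r=0$ this happens when $\tau=\omega$ and $d=\tan(\omega/2)$. Further, for $r=0$, the final direction has turned by $\tau$, independently of $d$, while the signed distance of the end point from the outgoing line has derivative $\pm\sin\omega\neq0$ with respect to $d$. So the implicit function theorem yields a solution $\tau(r)$, $d(r)$ for small $r$.

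Replacing the corner by this arc gives a $\C^1$ simple closed curve. In the original metric its curvature is $1/r$ on an arc of length $r\tau(r)$, and $0$ elsewhere. On that arc $(r\tau(r))^2(K+r^{-2})\to\omega^2<\pi^2$ as $r\to0$. Thus condition (b) of Lemma \ref{lem:open} holds for small $r$, if we start the curve outside the arc, and the curve has type $2$.
\end{proof}

We also recall Grayson's theorem \cite{grayson}: under curve shortening flow in a closed oriented surface a simple closed curve stays simple, and either it shrinks to a point, or the flow exists for all time and the curvature tends uniformly to zero. The same holds in a nonorientable closed surface. Indeed the preimage of the curve in the orientation cover consists of one or two simple closed curves. Under the flow they remain disjoint by the maximum principle, and their union remains invariant under the deck transformation by uniqueness.

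\begin{prop}\label{prop:end}
Let $M$ be complete, and $\Gamma$ be a noncontractible simple closed curve which does not bound a M\"obius band. Then either $\Gamma$ is isotopic to a simple closed geodesic, or $\Gamma$ bounds a punctured disk and $\mu(\Gamma)<\infty$.
\end{prop}

\begin{proof}
We may assume that $\Gamma$ is smooth, of length $L$. Let $\mathcal F$ be the family of smooth simple closed curves isotopic to $\Gamma$ with length at most $L$.

Suppose first that all members of $\mathcal F$ lie in a compact set $C$. Embed a compact subsurface containing $C$ in its interior isometrically in a closed surface, and run the curve shortening flow of $\Gamma$ there. While the curve remains in the subsurface it belongs to $\mathcal F$, so it never leaves $C$. It is noncontractible in $M$, so its length stays bounded away from zero. By the theorems of Grayson and Ascoli, a sequence of these curves converges in $\C^1$ to a closed geodesic. By Lemma \ref{lem:limit} this geodesic is simple and isotopic to $\Gamma$.

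Otherwise, by completeness, $\mathcal F$ contains curves $\Gamma_0=\Gamma,\Gamma_1,\Gamma_2,\dots$ whose mutual distances exceed $L$ and which eventually miss any compact set. Since $\Gamma$ is homotopic to a curve disjoint from it, its self-intersection number mod $2$ vanishes, so it is two-sided. Disjoint homotopic noncontractible two-sided simple closed curves bound an annulus \cite[Sec.~2]{epstein}. Let $A_j$ be an annulus bounded by $\Gamma$ and $\Gamma_j$. After passing to a subsequence, all $A_j$ lie on the same side of $\Gamma$, and $\Gamma_{j+1}\cap A_j=\emptyset$. Then $A_j\subset A_{j+1}$, and $\bigcup A_j$ is homeomorphic to $\S^1\times[0,\infty)$. This union is closed, because the $\Gamma_j$ leave every compact set. So $\Gamma$ bounds a punctured disk.

Now let $\gamma$ be a shortest noncontractible loop based at a point of $\Gamma_1$. It is a geodesic loop of length at most $L$, and hence lies in the interior of $A_2$. We check that it is simple. If not, $\gamma=abc$ where $b$ is a nonconstant closed subarc and $a$, $c$ are not both constant. The loop $ac$ is shorter than $\gamma$, so it is contractible. Thus $aba^{-1}$ and $c^{-1}bc$ are homotopic to $\gamma$. The mean of their lengths is the length of $\gamma$, so both are shortest noncontractible loops, and hence geodesics. But one of them traverses an arc in both directions, which is impossible.

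So $\gamma$ is a noncontractible simple closed curve in $A_2$, and is isotopic to $\Gamma$. Either it is a closed geodesic, or it has a corner and $\mu(\Gamma)<\infty$ by Lemma \ref{lem:corner}.
\end{proof}

\subsection{Conclusion of the proofs}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Since $\Gamma$ is not exceptional, $M$ is neither a round sphere nor a round projective plane. One-sided curves are noncontractible and bound no subsurface, so $\mu$ vanishes on all of them by Propositions \ref{prop:end} and \ref{prop:geodesic}. By Lemma \ref{lem:band} it then vanishes on all boundaries of M\"obius bands. By Proposition \ref{prop:geodesic} it vanishes on every other class which contains a simple closed geodesic.

If $\Gamma$ is noncontractible and is not among these curves, then it bounds a punctured disk and $\mu(\Gamma)<\infty$, by Proposition \ref{prop:end}. If $\Gamma$ is contractible, then it bounds a disk, and so is isotopic to any small circle. As $K$ is not constant in this case, Lemma \ref{lem:jackson} provides a model, and again $\mu(\Gamma)<\infty$.

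Finally, in $\RP^2$ a simple closed curve is one-sided or bounds a M\"obius band. In $\S^2$ all simple closed curves are isotopic, and one of them is a geodesic by the theorem of Lusternik and Schnirelmann, see \cite{grayson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Any closed curve has a vertex where $|k|$ is largest, and a two-sided curve has vertices at both the maximum and the minimum of $k$. If $\Gamma$ is not exceptional, these bounds are attained: apply Theorem \ref{thm:2} to $a\cos2\pi t$ or $a\cos\pi t$, with $a>\mu$.

In the exceptional cases the lower bounds are the theorems of Kneser and M\"obius. Stereographic projection and the Poincar\'e model preserve vertices \cite{maeda}. So a small noncircular ellipse, in one of these charts or in a Euclidean chart, gives a contractible curve with exactly four vertices in any surface of constant curvature. Lastly, consider the curve in the unit sphere with latitude $r\cos3s$ at longitude $s$, for small $r>0$. It is invariant under the antipodal map, and descends to a one-sided simple closed curve $\sigma_r$ of period $\pi$ in $\RP^2$. By \eqref{eq:linear}, its curvature $k_r$ satisfies $k_r/r\to-8\cos3s$ in $\C^2$ as $r\to0$. So $\sigma_r$ has exactly three vertices. All noncontractible simple closed curves in $\RP^2$ are isotopic, and the proof is complete.
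\end{proof}

\begin{note}
The change of sign in Theorem \ref{thm:2} cannot be omitted: in a flat torus every noncontractible simple closed curve has $\int k\,ds=0$. Nor can one always take $\mu=0$ for boundaries of disks or punctured disks. If $K\leq-1$, the lift of a contractible curve to the universal cover has $|k|>1$ where it is farthest from a given point. A curve around a cusp of a hyperbolic surface lifts to a horizontally periodic curve in the upper half-plane, which has $|k|\geq1$ at its lowest point. We do not determine the best constant $\mu$ for such classes.
\end{note}

\section{Proof of Theorem \ref{thm:3}}

By Proposition \ref{prop:end}, $\Gamma$ is isotopic to a simple closed geodesic, which realizes $f\equiv0$. Any other admissible function changes sign, because $f(t+1)=-f(t)$. So if $M$ is not a round projective plane we are done by Theorem \ref{thm:2}.

Let $M$ be a round projective plane, which we may rescale so that $K=1$. The curves $\sigma_r$ of Section \ref{subsec:conclusion} have type $3$, and their curvature tends uniformly to zero with $r$. If there are points $t_0,t_1,t_2$ as in the statement, then also $f(t_0+1)<0$. So $f$ is realized, by Lemma \ref{lem:realize}.

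Conversely, suppose that $f\not\equiv0$ is realized and that there are no such points. Choose $t_0$ with $f(t_0)>0$, and let $\tau:=\inf\{t>t_0: f(t)<0\}$. Then $f\geq0$ on $[t_0,\tau]$, and $f\leq0$ on $[\tau,t_0+1]$ by our assumption. Hence $f\geq0$ on $[\tau-1,\tau]$. So the realizing curve has an arclength parametrization whose curvature $k_0$ is nonconstant, and nonnegative on a full period $[0,L]$. Approximate $k_0$ in $L^1[0,L]$ by
$$
k(s):=g(s)+r\sin(\pi s/L),
$$
where $r>0$, and $g\geq0$ is smooth with compact support in $(0,L)$. The rule $k(s+L)=-k(s)$ extends $k$ smoothly to $\R$. By Lemma \ref{lem:open}, $k$ is the curvature of a smooth one-sided simple closed curve. This curvature vanishes at only one point of the curve, which contradicts the theorem of M\"obius. \qed

\section{Proof of Theorem \ref{thm:4}}

Every metric on a compact surface is complete, so the compact case follows from Theorem \ref{thm:1}. For the noncompact case fix $n\geq4$. Let $\zeta\colon\R\to\R$ be the function of period $4$ which is linear between consecutive integers and takes the values $2,0,1,0$ at $0,1,2,3$. Consider the zigzag band
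$$
R:=\big\{(x,y)\in\R^2 : 0\leq x\leq4n,\ |y-\zeta(x)|<1/4\big\}.
$$

\begin{lem}\label{lem:zigzag}
Every smooth arc in $R$ which joins its two ends has at least $n$ vertices.
\end{lem}

\begin{proof}
It suffices to find a vertex in the interior of any arc $A$ which runs from $x=0$ to $x=4$ through the part of $R$ between these lines. Such an arc has a subarc which runs from $x=1$ to $x=3$ within $1\leq x\leq3$. The end points of this subarc have height less than $1/4$, and a highest point $o$ on it has height between $3/4$ and $5/4$. So the tangent line at $o$ is horizontal. The end points of $A$ have height greater than $7/4$. Thus each of the two parts into which $o$ divides $A$ has points strictly on both sides of that tangent line.

If $A$ had no interior vertex, then $k$ would be strictly monotone, and $|k|$ would strictly increase as we move away from $o$ along one of these parts. By the Tait--Kneser theorem \cite{gtt}, the osculating disks along that part are nested and decreasing. So from each of its points other than $o$ onward, it lies on one side of the tangent line at that point. Letting the point tend to $o$ gives a contradiction.
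\end{proof}

Take an open unit square together with the open middle halves of its four sides. Attach two copies of $R$, by gluing their four ends isometrically to these segments, one copy without a twist and the other with a twist. We obtain a flat surface $F$ whose fundamental group is freely generated by an orientation preserving loop $a$ and an orientation reversing loop $b$. A noncontractible closed curve in $F$ must cross one of the bands from end to end. So it has at least $n$ vertices, by Lemma \ref{lem:zigzag}.

Now let $S$ be any noncompact surface. It is homotopy equivalent to a wedge of at most countably many circles $x_1,x_2,\dots$. Let $h\colon S\to F$ be a map which induces
$$
x_j\longmapsto a^jb^{e_j}a^{-j},
$$
where $e_j=1$ if $x_j$ reverses orientation and $e_j=2$ otherwise. The elements $a^jba^{-j}$ freely generate a subgroup, so $h$ is injective on fundamental groups. Further $TS$ and $h^*TF$ have the same first Stiefel--Whitney class. Since $S$ has the homotopy type of a graph, these bundles are isomorphic. By Phillips's theorem \cite{phillips}, a map from an open manifold which is covered by a fiberwise surjective map of tangent bundles is homotopic to a submersion. So we may assume that $h$ is a local diffeomorphism.

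Give $S$ the flat metric pulled back by $h$. A noncontractible closed curve in $S$ maps to a noncontractible curve in $F$ with the same geodesic curvature, and so has at least $n$ vertices. A contractible simple closed curve bounds a disk, which the developing map immerses isometrically in $\R^2$. By Pinkall's theorem \cite{pinkall}, the boundary of an immersed disk in $\R^2$ has at least four vertices. \qed

\section*{Appendix: The Case of the Sphere}

Here we supply the fact used at the end of the proof of Proposition \ref{prop:geodesic}. It is not needed for Theorems \ref{thm:1}, \ref{thm:3}, or \ref{thm:4}. The first step follows Weinstein's computation of the volume of a manifold with periodic geodesic flow \cite{weinstein}. For the corresponding formula for magnetic flows see Benedetti and Kang \cite{bk}, and for related rigidity results see Asselle and Lange \cite{al}.

\begin{lemA}
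Let $M$ be a Riemannian sphere. Suppose that for all $c$ near $0$ every curve of constant geodesic curvature $c$ is simple and closed, with length depending smoothly on $c$ and the initial frame. Then $M$ is round.
\end{lemA}

\begin{proof}
Orient $M$ and rescale it to have area $4\pi$. By the Gauss--Bonnet theorem, $(1-K)\,dA=d\eta$ for some $1$-form $\eta$. On the bundle $U\simeq\RP^3$ of positive frames, put
$$
\lambda_c:=\alpha+c\psi-c\eta,\qquad \Omega:=\alpha\wedge\psi\wedge\beta,\qquad X_c:=X+cV.
$$
By \eqref{eq:structure}, $d\lambda_c=\psi\wedge\beta-c\,\alpha\wedge\beta=\iota_{X_c}\Omega$. Hence
$$
\lambda_c\wedge d\lambda_c=\lambda_c(X_c)\,\Omega=\big(1+c^2-c\,\eta(T)\big)\,\Omega.
$$
So for small $c$, $\lambda_c$ is a contact form whose Reeb field is a positive multiple of $X_c$. Since $\eta(T)$ has mean zero on each fiber, its total volume is $8\pi^2(1+c^2)$.

By hypothesis the orbits of $X_c$ are the fibers of a circle bundle. Its base is orientable and has finite fundamental group, so it is a sphere. As $\pi_1(U)=\Z_2$, the Euler number is $\pm2$. By Stokes' theorem $\lambda_c$ has the same integral $P(c)$ over all orbits. Thus $\lambda_c/P(c)$ is a connection form for the Reeb circle action, and the total volume equals $2P(c)^2$. Therefore
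$$
P(c)=2\pi\sqrt{1+c^2}.
$$
In particular all geodesics have length $2\pi$.

Fix an initial frame, and let $\gamma_c$ be the curve of curvature $c$ which it determines. Let $\ell(c)$ be its length and $D(c)$ be the area of the disk into which $N$ points. By the theorems of Stokes and Gauss--Bonnet, $\int_{\gamma_c}\eta=D-2\pi+c\ell$, while the integral of $\psi$ is $c\ell$. So $P=\ell+c(2\pi-D)$. The first variation formulas for length and area give $\ell'=cD'$, and hence $P'=2\pi-D$. Let $u$ be the normal component of the variation of $\gamma_c$ at $c=0$. Then $u$ is periodic, and
\begin{equation}\label{eq:u}
u''+Ku=1,\qquad \int_0^{2\pi}u\,ds=-D'(0)=P''(0)=2\pi.
\end{equation}

Since the geodesic flow is periodic, every solution $J$ of $J''+KJ=0$ along $\gamma_0$ has period $2\pi$. It also has mean zero, because $\int J=\int J(u''+Ku)=0$. Choose a pair $y=(y_1,y_2)$ of solutions with $\det(y,y')=1$. Then $Y(s):=\int_0^sy$ is a closed planar curve with $\det(Y',Y'')=1$. On a sphere whose geodesics are all simple and closed, each nontrivial normal Jacobi field has exactly two zeros in a period \cite[Thm.~2.15]{lm}; see also \cite[Sec.~3]{sabourau}. So $Y'$ turns around exactly once, and $Y$ is a convex curve of positive curvature.

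The function $\rho:=\det(Y,Y')$ satisfies $\rho''+K\rho=1$. Thus $\rho-u$ is a Jacobi field and has mean zero. By \eqref{eq:u}, the area enclosed by $Y$ is then $\frac12\int\rho=\pi$. Blaschke's affine isoperimetric inequality \cite{blaschke} states that
$$
\left(\int\det(Y',Y'')^{1/3}\,ds\right)^3\leq8\pi^2\operatorname{Area}(Y),
$$
with equality only for ellipses. Here both sides equal $8\pi^3$. So $Y$ is the image of the unit circle under an area preserving affine map, and the condition $\det(Y',Y'')=1$ makes $s$ the arclength of that circle. Consequently $y''=-y$, which means that $K=1$ along $\gamma_0$. As $\gamma_0$ was an arbitrary geodesic, $M$ is round.
\end{proof}

\begin{thebibliography}{99}

\bibitem{al}
L.~Asselle and C.~Lange. On the rigidity of Zoll magnetic systems on surfaces. arXiv:1910.03285.

\bibitem{bk}
G.~Benedetti and J.~Kang. On a systolic inequality for closed magnetic geodesics on surfaces. {\em J. Symplectic Geom.}, 20, 2022.

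\bibitem{besse}
A.~L. Besse. {\em Manifolds all of whose geodesics are closed}. Springer, Berlin, 1978.

\bibitem{blaschke}
W.~Blaschke. {\em Vorlesungen \"uber Differentialgeometrie II: Affine Differentialgeometrie}. Springer, Berlin, 1923.

\bibitem{dahlberg}
B.~E.~J. Dahlberg. The converse of the four vertex theorem. {\em Proc. Amer. Math. Soc.}, 133:2131--2135, 2005.

\bibitem{epstein}
D.~B.~A. Epstein. Curves on $2$-manifolds and isotopies. {\em Acta Math.}, 115:83--107, 1966.

\bibitem{ghomi:boundary}
M.~Ghomi. A Riemannian four vertex theorem for surfaces with boundary. {\em Proc. Amer. Math. Soc.}, 139:293--303, 2011.

\bibitem{ghomi}
M.~Ghomi. Vertices of closed curves in Riemannian surfaces. {\em Comment. Math. Helv.}, 88:427--448, 2013. arXiv:1006.4182.

\bibitem{gtt}
\'E.~Ghys, S.~Tabachnikov, and V.~Timorin. Osculating curves: around the Tait--Kneser theorem. {\em Math. Intelligencer}, 35:61--66, 2013.

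\bibitem{gluck}
H.~Gluck. The converse to the four vertex theorem. {\em Enseignement Math. (2)}, 17:295--309, 1971.

\bibitem{grayson}
M.~A. Grayson. Shortening embedded curves. {\em Ann. of Math. (2)}, 129:71--111, 1989.

\bibitem{green}
L.~W. Green. Auf Wiedersehensfl\"achen. {\em Ann. of Math. (2)}, 78:289--299, 1963.

\bibitem{jackson}
S.~B. Jackson. The four-vertex theorem for surfaces of constant curvature. {\em Amer. J. Math.}, 67:563--582, 1945.

\bibitem{kw}
J.~L. Kazdan and F.~W. Warner. Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures. {\em Ann. of Math. (2)}, 101:317--331, 1975.

\bibitem{kneser}
A.~Kneser. Bemerkungen \"uber die Anzahl der Extreme der Kr\"ummung auf geschlossenen Kurven und \"uber verwandte Fragen in einer nichteuklidischen Geometrie. In {\em Festschrift Heinrich Weber}, pages 170--180. Teubner, 1912.

\bibitem{lm}
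C.~LeBrun and L.~J. Mason. Zoll manifolds and complex surfaces. {\em J. Differential Geom.}, 61:453--535, 2002.

\bibitem{maeda}
M.~Maeda. The four-or-more vertex theorems in $2$-dimensional space forms. {\em Nat. Sci. J. Fac. Educ. Hum. Sci. Yokohama Natl. Univ.}, (1):43--46, 1998.

\bibitem{mobius}
A.~F. M\"obius. \"Uber die Grundformen der Linien der dritten Ordnung. In {\em Gesammelte Werke II}, pages 89--176. Hirzel, Leipzig, 1886.

\bibitem{phillips}
A.~Phillips. Submersions of open manifolds. {\em Topology}, 6:171--206, 1967.

\bibitem{pinkall}
U.~Pinkall. On the four-vertex theorem. {\em Aequationes Math.}, 34:221--230, 1987.

\bibitem{sabourau}
S.~Sabourau. Strong deformation retraction of the space of Zoll Finsler projective planes. arXiv:1603.02129.

\bibitem{sasaki}
S.~Sasaki. The minimum number of points of inflexion of closed curves in the projective plane. {\em T\^ohoku Math. J. (2)}, 9:113--117, 1957.

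\bibitem{tabachnikov}
S.~Tabachnikov. Converse Sturm--Hurwitz--Kellogg theorem and related results. arXiv:0710.5902.

\bibitem{weinstein}
A.~Weinstein. On the volume of manifolds all of whose geodesics are closed. {\em J. Differential Geom.}, 9:513--517, 1974.

\end{thebibliography}

\end{document}
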